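# A short proof that almost all $k$-cop-win graphs have a dominating set of size $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prałat proved that, for fixed $k$, almost every labelled graph on which $k$ cops can catch a robber has a dominating set of size $k$. We give a short, self-contained proof based on the pigeonhole principle and one union bound. The proof has an explicit error term. It remains valid for $k\le \log_2 n-2\log_2\log_2 n-6$, a range that is best possible up to the additive constant.

## 1. Introduction

In the game of Cops and Robbers on a graph $G$, first $k$ cops and then a robber choose starting vertices. The two sides then move alternately, beginning with the cops. On a side's turn, each of its members stays put or moves along an edge. Several cops may share a vertex. The cops win if one of them ever occupies the robber's vertex. The least $k$ for which they can force a win is the *cop number* $c(G)$ [1], and $G$ is *$k$-cop-win* if $c(G)\le k$.

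Write $N[S]$ for the set of vertices that lie in $S$ or have a neighbour in $S$. The set $S$ is *dominating* if $N[S]=V(G)$. A graph with a dominating $k$-set is clearly $k$-cop-win. In the uniformly random labelled graph $G(n,1/2)$, the expected number of dominating $k$-sets is
$$
\mu=\binom nk\,(1-2^{-k})^{n-k}.
$$

**Previous results.** Bonato, Kemkes and Prałat [3] proved that $\mathbb P(c(G)\le k)=(1+o(1))\mu$ for $k=1$, using the characterisation of cop-win graphs due to Nowakowski and Winkler [4] and Quilliot [6]. Prałat [5] proved the same formula for every fixed $k$. His is the only proof for general $k$ that I know of.

That proof distinguishes whether or not some $k$-set dominates all but $\xi n$ vertices. If one does, it uses a staged exposure of the edges, with entropy and Chernoff estimates and several interdependent small constants. If none does, it uses a separate exposure argument to bound the number of "dangerous" vertices.

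**What is new.** We give a simpler proof of Prałat's theorem, in the following explicit form.

**Theorem.** *Let $k\ge1$ and $n\ge 3k+9$, and put $\delta=(729n)^{3k+9}\exp(-n/2^{k+4})$. For $G=G(n,1/2)$,*
$$
\big|\,\mathbb P(c(G)\le k)-\mu\,\big|\le\delta\mu
$$
*and*
$$
\mathbb P\big(G\text{ has exactly one dominating $k$-set}\ \big|\ c(G)\le k\big)\ge 1-\delta .
$$

For fixed $k$, the error $\delta$ is exponentially small in $n$. The theorem therefore contains the main theorem of [5] and both of its corollaries: almost all $k$-cop-win graphs have a dominating $k$-set, and the number of labelled $k$-cop-win graphs of order $n$ is $(1+o(1))\mu\,2^{\binom n2}$.

The idea is to show deterministically that a $k$-cop-win graph without a unique dominating $k$-set has a set of $O(k)$ vertices to which the other vertices attach in too few ways. One union bound shows that such graphs are rare. This replaces all the probabilistic analysis in [5], including the separate proof of the lower bound.

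The two robber strategies below are streamlined from [5], where the robber also avoids a bounded set of vertices or stays next to an undominated vertex. The use of adjacency properties to let the robber escape in a random graph appears earlier in [2]. No result of these papers is assumed.

## 2. The proof

A *pattern* is a pair $(A,B)$ of disjoint sets of vertices. A vertex outside $A\cup B$ *realises* the pattern if it is adjacent to every vertex of $A$ and to no vertex of $B$. Such a vertex lies outside $N[B]$.

### Two strategies for the robber

The robber wins if she can start, and end each of her moves, outside $N[T]$, where $T$ is the set currently occupied by the cops.

**Lemma 1.** *Let $G$ have $n$ vertices and $c(G)\le k$, and let $X$ be a set of fewer than $n-k$ vertices. Then there are a vertex $v\notin X$ and a $k$-set $S\not\ni v$ such that no vertex outside $X$ realises $(\{v\},S)$.*

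*Proof.* Otherwise the robber wins while staying outside $X$. When she is to move from $v$, she takes a $k$-set $S\not\ni v$ containing all the cops, and moves to a vertex outside $X$ that realises $(\{v\},S)$. To choose her starting vertex, she pretends to move from any unoccupied vertex outside $X$. ∎

**Lemma 2.** *Let $c(G)\le k$, and let $S$ be a $k$-set that is not dominating. Then some pattern $(A,T)$ with $|A|\le3$, $|T|\le k$ and $A\cap S\ne\emptyset$ is realised by no vertex.*

*Proof.* Suppose that all such patterns are realised, and fix $u\notin N[S]$. When the cops occupy $T$ and the robber is to move from $r\notin T$, she plays as follows.

- If $T=S$, she goes to $u$.
- If $T\ne S$, she picks $s\in S\setminus T$ and goes to a vertex realising $(\{r,s,u\}\setminus T,\ T)$.

She chooses her starting vertex by the same rules, with $r$ any unoccupied vertex.

Both rules put her outside $N[T]$, and the second moves her to a neighbour of $r$. The first move is also legal. Indeed, if the cops have just moved to $S$, then none of them was on $u$ before that move, since $u\notin N[S]$. Her previous choice was therefore $u$ or a neighbour of $u$. So the robber wins, a contradiction. ∎

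### One union bound

Put $\alpha=2^{-k}$ and $m=3k+9$, and fix a vertex set $V$ of size $n\ge m$. Let $Y$ be a uniformly random subset of $V$. To a pattern $(A,B)$ we attach the event
$$
\{A\subseteq Y,\ B\cap Y=\emptyset\},
$$
which has probability $2^{-|A|-|B|}$. The *weight* of a list of patterns is the probability of the union of their events.

Call a graph on $V$ *exceptional* if there are an $m$-set $W$ and a list of at most five patterns inside $W$, of weight at least $\frac{17}{16}\alpha$, such that no vertex outside $W$ realises any pattern on the list.

There are at most $n^m$ choices of $W$. There are $3^m$ patterns inside $W$, and so at most $3^{5m}$ lists to consider, since a short list can be padded by repetition. Fix $W$ and the list. In $G(n,1/2)$, the neighbourhoods in $W$ of the other $n-m$ vertices are independent uniform subsets of $W$. So each of these vertices independently realises a listed pattern with probability equal to the weight. Hence
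$$
\mathbb P(G\text{ is exceptional})\le(243n)^m\left(1-\tfrac{17}{16}\alpha\right)^{n-m}\le\delta\,(1-\alpha)^n. \tag{1}
$$
The last step uses $\frac13\le1-\frac{17}{16}\alpha\le(1-\alpha)(1-\frac{\alpha}{16})\le(1-\alpha)e^{-\alpha/16}$.

### The pigeonhole step

**Lemma 3.** *A $k$-cop-win graph on $V$ either has exactly one dominating $k$-set or is exceptional.*

*Proof.* Suppose first that $S\ne S'$ are dominating $k$-sets. Then no vertex realises $(\emptyset,S)$ or $(\emptyset,S')$. Since $|S\cup S'|\ge k+1$, this list has weight at least $2\alpha-\frac\alpha2=\frac32\alpha$. Any $m$-set $W\supseteq S\cup S'$ shows that the graph is exceptional.

Now suppose that there is no dominating $k$-set. Apply Lemma 1 seven times, each time taking for $X$ the set of vertices $v$ already found. This gives distinct vertices $v_1,\dots,v_7$ and $k$-sets $S_i\not\ni v_i$ such that no vertex outside $\{v_1,\dots,v_7\}$ realises any of the patterns $(\{v_i\},S_i)$. Among the seven sets $S_i$, either three are pairwise distinct or four are equal.

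*Three are distinct.* List the three corresponding patterns. Each of their events has probability $\alpha/2$. Any two of the events together require $Y$ to contain two given vertices and to avoid at least $k+1$ given vertices. Their intersection therefore has probability at most $\alpha/8$ (it is empty if the requirements conflict). So the weight is at least
$$
3\cdot\frac\alpha2-3\cdot\frac\alpha8=\frac98\,\alpha .
$$

*Four are equal, say to $S$.* List the four corresponding patterns and the pattern $(A,T)$ that Lemma 2 gives for $S$. The union of the first four events says that $Y$ avoids $S$ and contains at least one of four given vertices outside $S$. This has probability $\frac{15}{16}\alpha$. The fifth event has probability at least $\alpha/8$, and it is disjoint from the other four because $A$ meets $S$. So the weight is at least
$$
\frac{15}{16}\,\alpha+\frac18\,\alpha=\frac{17}{16}\,\alpha .
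$$

The listed patterns and $v_1,\dots,v_7$ involve at most $3k+7$ vertices in the first case and at most $2k+10$ in the second. Both numbers are at most $m$. Any $m$-set $W$ containing these vertices shows that the graph is exceptional. ∎

### Proof of the theorem

Let $D$ be the number of dominating $k$-sets of $G$, so that $\mathbb E D=\mu$. Let $I$ be the indicator of the event $c(G)\le k$. If $I=0$ then $D=0$, so by Lemma 3 we have $I=D$ unless $G$ is exceptional. Since $|I-D|\le\binom nk$ always, (1) gives
$$
\big|\,\mathbb P(c(G)\le k)-\mu\,\big|\le\mathbb E|I-D|\le\binom nk\,\delta(1-\alpha)^n\le\delta\mu .
$$

A fixed $k$-set is dominating with probability $(1-\alpha)^{n-k}$, so $\mathbb P(c(G)\le k)\ge(1-\alpha)^n$. By Lemma 3 and (1),
$$
\mathbb P\big(D\neq1\ \big|\ c(G)\le k\big)\le\frac{\mathbb P(G\text{ is exceptional})}{(1-\alpha)^n}\le\delta. \qquad\blacksquare
$$

## 3. Two by-products

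Neither of the following is needed for the proof above.

**Growing $k$.** Write $L=\log_2n$. If $k\le L-2\log_2L-6$, then $n/2^{k+4}\ge4L^2$, and so
$$
\ln\delta\le(3\ln2-4+o(1))L^2\to-\infty .
$$
Thus Prałat's theorem holds uniformly in this range.

On the other hand, take $k=\lceil L-2\log_2L\rceil+1$. Then $\ln\binom nk=(\ln2+o(1))L^2$ and $n2^{-k}\le L^2/2$. Hence $\mu\to\infty$, and the formula $\mathbb P(c(G)\le k)=(1+o(1))\mu$ fails. The range is therefore best possible up to the additive constant.

**Other edge probabilities.** Prałat [5] expected an analogous result for $G(n,p)$. For constant $p$, it follows by changing the constants above.

**Proposition.** *For fixed $k\ge1$ and $p\in(0,1)$, the random graph $G=G(n,p)$ satisfies*
$$
\mathbb P(c(G)\le k)=(1+o(1))\binom nk\big(1-(1-p)^k\big)^{n-k}.
$$

*Proof.* Put $\alpha=(1-p)^k$, $t=\lceil2/p^4\rceil$ and $m=t^2+tk+3$, and let $Y$ contain each vertex independently with probability $p$. In the definition of an exceptional graph, allow $t+1$ patterns and require weight at least $(1+p^3/2)\alpha$. The union bound gives
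$$
\mathbb P(G\text{ is exceptional})\le n^{O(1)}\big(1-(1+p^3/2)\alpha\big)^{n-m}=o\big((1-\alpha)^n\big).
$$

We check that Lemma 3 still holds. Two dominating $k$-sets give weight at least $(1+p)\alpha$. If there is no dominating $k$-set, apply Lemma 1 $t^2$ times. Then $t$ of the sets $S_i$ are equal or $t$ are pairwise distinct.

If $t$ are equal, their patterns and the pattern from Lemma 2 have weight at least $(1-(1-p)^t+p^3)\alpha$. This suffices, because $(1-p)^t\le1/(tp)\le p^3/2$.

If $t$ are distinct, let $Z$ count how many of their events occur. Then $\mathbb EZ=tp\alpha$ and $\mathbb E[Z^2]\le tp\alpha+t^2p^2(1-p)\alpha$. By the Cauchy–Schwarz inequality, the weight is
$$
\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb E[Z^2]}\ge\frac{\alpha}{1-p+1/(tp)}\ge\frac{\alpha}{1-p/2}\ge\Big(1+\frac{p^3}2\Big)\alpha .
$$

So again $I=D$ unless $G$ is exceptional, and $\mathbb E|I-D|=o(\mathbb ED)$ as before. ∎
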